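\documentclass[10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\parse}{parse}
\DeclareMathOperator{\factors}{factors}
\DeclareMathOperator{\cwds}{cwds}
\DeclareMathOperator{\cutout}{cutout}
\DeclareMathOperator{\spn}{sp}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\overline G}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\AST}{\mathrm{AST}}

\title{Termination and Sharp Iteration Bounds for\\ Weighted Parsing over Multioperator Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The M-monoid parsing algorithm of M\"orbitz and Vogler was stated to terminate and to be correct for closed or nonlooping inputs. We replace this hypothesis by a necessary and sufficient one, and we show that closedness of the input is in fact not sufficient. We then bound the number of iterations. If the iterated grammar is $c$-closed, $c\ge1$, and has $k$ non-nullary rules, the worst case is $\Theta(c\cdot k!)$. For $n$ nonterminals and a commutative $p$-stable semiring, the worst case is exactly $(p+1)n$ if the semiring is idempotent, and $(p+O(\log p/\log\log p))\,n$ in general. This asymptotically removes the factor $2$ from the best known bound $(2p+2)n$. Without idempotence, the bound $(p+1)n$ is false for every $p\ge4$.
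\end{abstract}

\section{Introduction}

In natural language processing, a parser receives a grammar and a sentence $a$ and reports on the derivations of $a$: whether one exists, how many there are, or which one is the most probable. Goodman \cite{Goo99} observed that these tasks differ only in the semiring in which derivations are evaluated. M\"orbitz and Vogler \cite{MV19} generalized both ingredients. Their \emph{weighted RTG-based language models} (wRTG-LMs) consist of a regular tree grammar (RTG) $G$, a language algebra, and a multioperator monoid (M-monoid) of weights. The \emph{M-monoid parsing problem} asks for
\[
  \parse(a)=\sum_{d\in\AST(G,a)}\wt(d),
\]
where $d$ ranges over the possibly infinitely many abstract syntax trees of $a$.

Their \emph{M-monoid parsing algorithm} first builds a grammar of items and then runs a fixed-point iteration on it, the \emph{value computation algorithm}. The main theorem of \cite[Section~7.2]{MV19} concerns finitely decomposable language algebras and d-complete, distributive weight algebras. It states that the algorithm terminates and is correct if the input is \emph{closed} or \emph{nonlooping}. No general bound on the number of iterations is stated. Computations of this kind have been studied in two lines of work.
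\begin{itemize}
\item In parsing and for shortest distances, Goodman \cite{Goo99} treats acyclic item grammars, Nederhof \cite{Ned03} applies Knuth's algorithm \cite{Knu77} to superior weights, and Mohri \cite{Moh02} treats non-branching grammars over commutative $p$-closed semirings.
\item In database theory, $p$-closed semirings are called \emph{$p$-stable}. For $n$ polynomial equations over a commutative $p$-stable semiring, Abo Khamis et al.\ \cite{AKN21} proved an exponential upper bound on the number of iterations and a lower bound of essentially $(p+1)n$. Im et al.\ \cite{IMNP23a,IMNP23b} found polynomial upper bounds. The best bounds known to us are those of Frisk et al.\ \cite{FIK26}: $(2p+1)n$ for linear systems and $(2p+2)n$ for arbitrary ones. They leave a gap of a factor $2$.
\end{itemize}

In this paper we prove the following results.
\begin{itemize}
\item The M-monoid parsing algorithm terminates if and only if the sum belonging to each item equals one of its finite subsums. It is correct whenever it terminates (Theorem~\ref{thm:parsing}).
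\item There is a $0$-closed context-free input on which the algorithm does not terminate (Theorem~\ref{thm:counter}). So the closed half of the theorem of \cite{MV19} needs a different hypothesis.
\item On $c$-closed grammars with $k$ non-nullary rules and $c\ge1$, the value computation algorithm needs $\Theta(c\cdot k!)$ rounds in the worst case (Theorem~\ref{thm:closed}).
\item Over a commutative $p$-stable semiring, the iteration converges within $(p+1)n$ steps if the semiring is idempotent. In general it converges within $(p+q+1)n$ steps, where $q$ is the least positive integer with $q!\ge p+1$ (Theorem~\ref{thm:stable}).
\item The first of these two bounds is attained. Without idempotence, $(p+\frac32)n$ steps can be necessary for every $p\ge4$ (Theorem~\ref{thm:lower}).
\end{itemize}
Hence the worst case over all commutative $p$-stable semirings is $(1+o(1))\,pn$ as $p\to\infty$, but it is not $(p+1)n$. We do not determine whether the term $q+1$ can be replaced by a constant.

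The termination criterion rests on standard fixed-point arguments; the main work lies in Theorems~\ref{thm:stable} and~\ref{thm:lower}. Splitting a tree into a base and pumps goes back to Parikh's theorem and was used for convergence bounds in \cite{IMNP23b}. Applying stability to the sum of several pumps is the Parallel Absorption Lemma of \cite{FIK26}, where elementary facts like our Lemma~\ref{lem:abs} also appear. We combine these tools with an induction on the base and a count of the segments of the base that cannot be removed.

The paper is self-contained apart from the cited facts. Longer proofs are collected in the appendix. All statements about \cite{MV19} refer to the arXiv version; we have not compared them with the journal version \cite{MV21}.

\section{Preliminaries}

\subsection{Monoids, semirings, and M-monoids}

Let $(\K,\oplus,\zero)$ be a commutative monoid. We write $x\preceq y$ if $x\oplus z=y$ for some $z$, and we call $\K$ \emph{naturally ordered} if $\preceq$ is antisymmetric. We write $x\lhd y$, and say that $y$ \emph{absorbs} $x$, if $x\oplus y=y$. Clearly $x\lhd y$ implies $x\preceq y$. The converse holds if $\K$ is \emph{idempotent}, i.e., $x\oplus x=x$ for all $x$.

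\begin{lemma}\label{lem:abs}
Let $\K$ be naturally ordered.
\begin{enumerate}
\item If $x'\preceq x\lhd y\preceq y'$, then $x'\lhd y'$. If $x\lhd y$ and $x'\lhd y$, then $x\oplus x'\lhd y$.
\item Let $D$ and $E$ be finite index sets and $y=\bigoplus_{i\in E}x_i$. If $x_i\lhd y$ for all $i\in D\setminus E$, then $\bigoplus_{i\in D}x_i\preceq y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $y\preceq x'\oplus y\preceq x\oplus y=y$, so $x'\lhd y$ and hence $x'\lhd y'$. The second claim is immediate. (ii) The sum is at most $y\oplus\bigoplus_{i\in D\setminus E}x_i=y$.
\end{proof}

The monoid is \emph{complete} if $\oplus$ is extended to a sum $\sum$ of countable families which is invariant under partitioning the index set. It is \emph{d-complete} if, in addition, the following holds: whenever all finite subsums containing some fixed finite set of indices have the same value, the whole sum has this value \cite[Proposition~3.1]{Kar92}. A d-complete monoid is naturally ordered \cite[Section~2.3]{MV19}. A finite naturally ordered monoid is d-complete if we take the greatest finite subsum as the sum.

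An \emph{M-monoid} is a commutative monoid with a set of finitary operations. We always include the identity and the constant-$\zero$ operations. It is \emph{distributive} if each operation distributes over $\oplus$ in each argument and returns $\zero$ whenever an argument is $\zero$. Its operations are then monotone.

In a semiring we let $u^{(p)}=\one\oplus u\oplus\dots\oplus u^p$. The semiring is \emph{$p$-stable} if $u^{(p+1)}=u^{(p)}$ for every element $u$. Since $u^{(j+1)}=\one\oplus u\,u^{(j)}$, we then have $u^{(j)}=u^{(p)}$ for all $j\ge p$. Therefore
\begin{equation}\label{eq:stable}
  u^j\lhd u^{(p)}\quad(j\ge p+1),\qquad\text{and, taking $u=\one$,}\qquad x\lhd(p+1)x .
\end{equation}
Such a semiring is naturally ordered: $x=x\oplus y\oplus z$ implies $x=x\oplus(p+1)y\oplus(p+1)z$, and this element absorbs $y$.

\subsection{Regular tree grammars}

An RTG $G$ has finite sets $N$ of nonterminals and $R$ of rules. Each rule has a left-hand side $A\in N$ and a sequence $A_1,\dots,A_j$ of nonterminals on its right-hand side, where $j$ is its arity. By a \emph{tree} we mean a finite tree whose nodes carry rules. The \emph{type} of a node is the left-hand side of its rule, and the children of the node must have the types $A_1,\dots,A_j$. The set $T_A$ consists of the trees whose root has type $A$.

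A \emph{path} leads from the root to a leaf. The \emph{height} of a tree is the largest number of nodes on a path, and $|d|$ is the number of nodes of $d$. The \emph{nesting depth} is the largest number of nodes of one type on one path. A tree of nesting depth $\nu$ has height at most $\nu|N|$. A \emph{context} is a tree in which one subtree is replaced by a hole of the same type, and $u[d]$ results from filling the hole of $u$ with $d$.

\section{Weighted RTG-based language models}

A wRTG-LM $\G$ consists of an RTG $G$, a language algebra $\mathcal L$, a complete M-monoid $\K$, and a map $\wt$ which assigns to each rule an operation of $\K$ of the same arity. Each tree $d$ evaluates to a syntactic object in $\mathcal L$ and to a weight $\wt(d)\in\K$. For a finite set $D$ of trees we let $\wt(D)=\bigoplus_{d\in D}\wt(d)$. The set $\AST(G,a)$ consists of the trees of the initial nonterminal that evaluate to $a$.

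The set $\factors(a)$ is the least set which contains $a$ and which contains the arguments of an operation of $\mathcal L$ whenever it contains the result. The algebra is \emph{finitely decomposable} if all these sets are finite. For context-free grammars, $\mathcal L$ consists of strings and $\factors(a)$ of the substrings of $a$.

We say that $\G$ is \emph{over a commutative semiring} if each $\wt(r)$ returns the product of its arguments and a fixed semiring element. Then $\wt(d)$ is the product of these elements over all nodes of $d$.

We recall two classes from \cite[Section~4]{MV19}. The wRTG-LM is \emph{nonlooping} if no tree has a proper subtree with the same root rule and the same syntactic object. An \emph{elementary cycle} is a string $w=r_1\cdots r_\ell r_1$ with $\ell\ge1$ and pairwise distinct rules $r_1,\dots,r_\ell$. A path is \emph{$(c,w)$-cyclic} if its rule sequence is $v_0wv_1\cdots wv_c$, where no $v_i$ contains $w$. If $w$ can be read in a tree from a node $x$ down to a node $y$, we may replace the subtree at $x$ by the subtree at $y$. The set $\cutout(d,w)$ consists of the trees obtained from $d$ by one or more such steps. The wRTG-LM is \emph{$c$-closed} if $\K$ is d-complete and distributive and
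\begin{equation}\label{eq:closed}
  \wt(d)\lhd\wt(\cutout(d,w))\qquad\text{whenever $d$ has a $(c+1,w)$-cyclic path.}
\end{equation}
It is \emph{closed} if it is $c$-closed for some $c$.

\section{M-monoid parsing algorithm}

Let $\mathcal L$ be finitely decomposable. The first phase constructs a wRTG-LM $\cwds(\G,a)$ with the same weight algebra \cite[Section~6.1]{MV19}. Apart from nonterminals without rules, which play no role, it has a goal item and items $[r,b]$ with $r\in R$ and $b\in\factors(a)$. Let $T(r,b)$ be the set of trees of $G$ which have root rule $r$ and evaluate to $b$. Annotating each node with its rule and the value of its subtree is a weight-preserving bijection from $T(r,b)$ to the trees of $[r,b]$. In the same way, with one additional root node, $\AST(G,a)$ corresponds to the trees of the goal item.

The second phase can be run on any wRTG-LM. Define $F\colon\K^N\to\K^N$ by
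\[
  F(V)(A)=\bigoplus_{r}\wt(r)\big(V(A_1),\dots,V(A_j)\big),
\]
where $r$ ranges over the rules with left-hand side $A$, and $A_1,\dots,A_j$ are the nonterminals on the right-hand side of $r$. The value computation algorithm starts with $V=\zero$. In each \emph{round} it visits all nonterminals $A$ in some order and overwrites $V(A)$ with $F(V)(A)$. It stops after the first round without a change. The parsing algorithm returns the value of the goal item.

Let $S_h=F^h(\zero)$. The \emph{convergence height} $h(\G)$ is the least $h$ with $S_h=S_{h+1}$, or $\infty$ if there is none. This is the number of iterations studied in \cite{AKN21,FIK26}.

\begin{lemma}\label{lem:height}
Let $\K$ be distributive and naturally ordered.
\begin{enumerate}
\item $S_h(A)$ is the sum of the weights of the trees in $T_A$ of height at most $h$.
\item For each $A$, let $E_A\subseteq T_A$ be a set of trees of height at most $h$ such that $\wt(d)\lhd\wt(E_A)$ for all $d\in T_A\setminus E_A$. Then $h(\G)\le h$.
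\end{enumerate}
\end{lemma}
\begin{proof}
(i) follows by induction on $h$ from distributivity. By (i) and Lemma~\ref{lem:abs}(ii), we have $\wt(E_A)\preceq S_j(A)\preceq\wt(E_A)$ for all $j\ge h$, which gives (ii).
\end{proof}

\section{Termination and correctness of the M-monoid parsing algorithm}

A set $D$ of trees is \emph{finitely summable} if $\sum_{d\in D}\wt(d)=\wt(E)$ for some finite $E\subseteq D$.

\subsection{Properties of the value computation algorithm}

\begin{theorem}\label{thm:vca}
Let $\G$ have $n$ nonterminals and a d-complete, distributive weight algebra. The following are equivalent.
\begin{enumerate}
\item The value computation algorithm terminates on $\G$.
\item $h(\G)<\infty$.
\item Every $T_A$ is finitely summable.
\end{enumerate}
In this case the algorithm ends with $V(A)=\sum_{d\in T_A}\wt(d)$ for all $A$, and the number $t$ of its rounds satisfies $h(\G)/n+1\le t\le h(\G)+1$.
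\end{theorem}
\begin{proof}
We order vectors componentwise and write $h=h(\G)$. Every assignment preserves $V\preceq F(V)$, so $V$ never decreases. Let $V_j$ be the vector after $j$ rounds. Then $V_j\succeq F(V_{j-1})$. Moreover, if $V\preceq S_i$ before an assignment, then $V\preceq S_{i+1}$ after it. Hence
\[
  S_j\preceq V_j\preceq S_{jn}.
\]
If the algorithm stops after round $t$, then $V_{t-1}$ is a fixed point of $F$. So $S_i\preceq V_{t-1}\preceq S_{(t-1)n}$ for all $i$, which gives $h\le(t-1)n$ and $V_{t-1}=S_h$. Conversely, if $h<\infty$, then the algorithm stops before round $h$ or reaches the fixed point $V_h=S_h$. So it stops by round $h+1$.

Assume (ii). Every finite $D\subseteq T_A$ which contains all trees of height at most $h$ satisfies $S_h(A)\preceq\wt(D)\preceq S_j(A)=S_h(A)$ for large $j$. By d-completeness, $\sum_{d\in T_A}\wt(d)=S_h(A)$. This proves (iii) and correctness.

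Assume (iii), with finite witnesses $E_A$. For large $j$ we have $\wt(E_A)\preceq S_j(A)\preceq\sum_{d\in T_A}\wt(d)=\wt(E_A)$. This proves (ii).
\end{proof}

\subsection{Properties of the M-monoid parsing algorithm}

\begin{theorem}\label{thm:parsing}
Let $\G$ have a finitely decomposable language algebra and a d-complete, distributive weight algebra. The M-monoid parsing algorithm terminates on $\G$ and $a$ if and only if $T(r,b)$ is finitely summable for all $r\in R$ and $b\in\factors(a)$. Whenever it terminates, it returns $\parse(a)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:vca} to $\cwds(\G,a)$. The goal item adds no condition, because $\AST(G,a)$ is a finite disjoint union of sets $T(r,a)$.
\end{proof}

If $\G$ is nonlooping, then the trees in $T(r,b)$ have height at most $|R|\cdot|\factors(a)|$. So these sets are finite and the criterion holds. It also holds if $\cwds(\G,a)$ is closed, by Theorem~\ref{thm:closed} below. Closedness of $\G$ itself does not suffice.

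\begin{theorem}\label{thm:counter}
There are a $0$-closed wRTG-LM, whose language model is a context-free grammar, and a string on which the M-monoid parsing algorithm does not terminate.
\end{theorem}
\begin{proof}
Take the rules $r\colon A\to AA$, $A\to\mathsf a$, and $A\to\varepsilon$. Let $\K$ be the chain
\[
  \zero\prec t_0\prec t_1\prec\dots\prec t_\infty\prec e_2\prec e_1\prec e_0 ,
\]
with maximum as $\oplus$ and supremum as $\sum$. It is d-complete. We give $e_i$ the level $i$, each $t_j$ the level $3$, and $\zero$ the level $4$. If the levels of $x$ and $y$ add up to $\ell$, let
\[
  \omega(x,y)=\begin{cases}
    e_\ell&\text{if $\ell\le2$,}\\
    t_0&\text{if $\{x,y\}=\{e_1,e_2\}$,}\\
    t_{j+1}&\text{if $\{x,y\}=\{e_0,t_j\}$, where $\infty+1=\infty$,}\\
    \zero&\text{if $\ell\ge4$.}
  \end{cases}
\]
This operation is monotone and returns $\zero$ if an argument is $\zero$. As $\K$ is a chain, it is distributive. We give the three rules the weights $\omega$, $e_1$, and $e_0$. A tree with yield $\mathsf a^\ell$ then has a weight of level $\min(\ell,4)$.

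The only elementary cycle that occurs in trees is $rr$. Let $d$ contain $rr$ and have yield $\mathsf a^\ell$. For \eqref{eq:closed} it suffices to find one cutout tree of weight at least $\wt(d)$. Cutting never lengthens the yield, so every cutout tree will do if $\ell\ne3$. If $\ell=3$, consider the lowest node with yield $\mathsf{aaa}$. One of its children has yield $\mathsf{aa}$, and both nodes carry $r$. Cutting here gives a tree of weight $e_2\succ\wt(d)$. So the wRTG-LM is $0$-closed.

The trees with yield $\mathsf{aaa}$ have exactly the weights $t_j$ with finite $j$, because appending $\varepsilon$ turns $t_j$ into $t_{j+1}$. Their sum is $t_\infty$, which is not a finite subsum. By Theorem~\ref{thm:parsing}, the algorithm does not terminate.
\end{proof}

The proof in \cite{MV19} identifies the cutout trees of $\cwds(\G,a)$ with those of $\G$. This fails because a cut in $\G$ may change the syntactic object. The example does not affect the results of \cite{MV19} on the value computation algorithm or on nonlooping inputs.

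\section{Complexity}

By Theorem~\ref{thm:vca}, the algorithm needs at most $h(\G)+1$ rounds, whatever the order of the nonterminals. In this section $\G$ is the input of the value computation algorithm.

\subsection{Closed weighted RTG-based language models}

Let $T^{(c)}$ be the set of trees in which no path contains $c+1$ pairwise disjoint occurrences of one elementary cycle. Let $H_c(G)$ be the largest height of such a tree.

\begin{theorem}\label{thm:closed}
Let $c\in\mathbb N$, and let $G$ be an RTG with $k$ non-nullary rules.
\begin{enumerate}
\item Every $c$-closed wRTG-LM $\G$ with RTG $G$ satisfies $h(\G)\le H_c(G)\le 11\,c\,k!+k+1$.
\item Some $c$-closed wRTG-LM with RTG $G$ and a finite weight algebra satisfies $h(\G)=H_c(G)$. Every computation of its values from $\zero$ by the operations of the weight algebra needs at least $H_c(G)$ operations.
\item For every $k\ge4$ there is an RTG with one nonterminal, $k$ unary rules, and one nullary rule such that $H_c(G)\ge c\,k!+1$.
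\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:closed}.
\end{proof}

With one nonterminal the algorithm performs exactly $h(\G)+1$ rounds. So for $c\ge1$ its worst case is $\Theta(c\cdot k!)$, and by (ii) no algorithm that is confined to the operations of the weight algebra can avoid factorial cost.

\subsection{Stable commutative semirings}

The results of this subsection involve only finite sums, so completeness of the semiring is not needed. Stability is required of all elements, and not only of the weights of cycles.

\begin{theorem}\label{thm:stable}
Let $\G$ have $n$ nonterminals and be over a commutative $p$-stable semiring. Let $q$ be the least positive integer with $q!\ge p+1$, and let
\[
  \nu=\begin{cases}p+1&\text{if the semiring is idempotent,}\\ p+q+1&\text{otherwise.}\end{cases}
\]
Let $E_A$ be the set of trees in $T_A$ of nesting depth at most $\nu$. Then $\wt(d)\lhd\wt(E_A)$ for all $d\in T_A\setminus E_A$. In particular, $h(\G)\le\nu n$.
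\end{theorem}
\begin{proof}
The absorption is proved in Appendices~\ref{app:idem} and~\ref{app:general}. The bound then follows from Lemma~\ref{lem:height}(ii).
\end{proof}

We have $q=O(\log p/\log\log p)$. Moreover, $q\le p+1$ for all $p$, and $q\le p$ for $p\ge3$. So the bound never exceeds the bound $(2p+2)n$ of \cite{FIK26}, and it is smaller for all $p\ge3$.

\begin{theorem}\label{thm:lower}
There are wRTG-LMs with $n$ nonterminals and rules of arity at most $1$, over finite commutative $p$-stable semirings, such that
\begin{enumerate}
\item the semiring is idempotent and $h(\G)=(p+1)n$, for all $p\ge0$ and $n\ge1$;
\item $h(\G)\ge(p+\frac32)n$, for all $p\ge4$ and all even $n\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) This is an idempotent variant of the lower bound in \cite{AKN21}. Take $\{-\infty,0,\dots,p\}$ with maximum as addition and the sum, truncated at $p$, as multiplication. It is $p$-stable, since $u^{(p)}=u^{(p+1)}$ equals $0$ for $u\le0$ and equals $p$ for $u\ge1$. Take unary rules $A_i\to A_{i+1}$ of weight $0$ for $i<n$, a unary rule $A_n\to A_1$ of weight $\min(1,p)$, and a nullary rule of weight $0$ for $A_n$. The tree of $A_1$ which uses $A_n\to A_1$ exactly $j$ times has height $(j+1)n$ and weight $\min(j,p)$. So $S_h(A_1)$ first reaches $p$ at $h=(p+1)n$.

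For (ii), see Appendix~\ref{app:lower}.
\end{proof}

These lower bounds concern $h(\G)$. The number of rounds also depends on the order of the nonterminals. In example (i) with $n\ge2$ and the order $A_1,\dots,A_n$, it exceeds $(p+1)(n-1)$.

\section{Application scenarios}

\begin{corollary}
Let $\G$ have a finitely decomposable language algebra and be over a d-complete, commutative, $p$-stable semiring. Let $\nu$ be as in Theorem~\ref{thm:stable}. The M-monoid parsing algorithm computes $\parse(a)$ in at most $\nu\cdot|R|\cdot|\factors(a)|+2$ rounds. For a context-free grammar, $\nu\cdot|R|\cdot(|a|+1)+2$ rounds suffice.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:stable}, Lemma~\ref{lem:height}(ii), and Theorem~\ref{thm:vca} to $\cwds(\G,a)$. The goal item occurs only at the root, and a path meets at most $|R|\cdot|\factors(a)|$ other items. In the context-free case, each string on a path is a substring of the preceding one, so there are at most $|a|+1$ different strings.
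\end{proof}

Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Class & Earlier upper bound & Upper bound & Lower bound\\
\midrule
$c$-closed & finite \cite{MV19} & $11\,c\,k!+k+1$ & $c\,k!+1$ \ ($k\ge4$)\\
commutative, $p$-stable, idempotent & $(2p+2)n$ \cite{FIK26} & $(p+1)n$ & $(p+1)n$\\
commutative, $p$-stable & $(2p+2)n$ \cite{FIK26} & $(p+q+1)n$ & $(p+\frac32)n$ \ ($p\ge4$, $n$ even)\\
\bottomrule
\end{tabular}
\caption{Worst-case convergence height for $n$ nonterminals and $k$ non-nullary rules.}\label{tab}
\end{table}

\appendix
\section{Additional proofs}

\subsection{Closed weighted RTG-based language models}\label{app:closed}

We prove Theorem~\ref{thm:closed}.

\paragraph{The bound on $H_c(G)$.}
Let $\rho$ be the rule sequence of a path of a tree in $T^{(c)}$, without the leaf. It is a string over $k$ letters. Let $\ell_j$ be the length of the longest repetition-free substring ending at position $j$. Call $j\ge2$ a \emph{return} if $\ell_j\le\ell_{j-1}$. At every other position $j\ge2$ we have $\ell_j=\ell_{j-1}+1$. Since $\ell_j\le k$,
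\[
  |\rho|\le k+\sum_{j\text{ a return}}(1+k-\ell_j).
\]
At a return $j$, the substring of length $\ell_j+1$ ending at $j$ has a repetition, but it has none after deleting its first or its last letter. So it is an elementary cycle with $\ell_j$ different letters.

Two occurrences of an elementary cycle share at most one position. So among $2c+1$ occurrences, every second one gives $c+1$ disjoint occurrences. Hence each elementary cycle occurs at most $2c$ times. There are $k!/i!$ elementary cycles with $k-i$ different letters, and therefore
\[
  |\rho|\le k+2c\,k!\sum_{i\ge0}\frac{1+i}{i!}=k+4e\,c\,k!\le k+11\,c\,k! .
\]
In particular, $T^{(c)}$ is finite.

\paragraph{The bound on $h(\G)$.}
Let $E_A=T_A\cap T^{(c)}$. By Lemma~\ref{lem:height}(ii) it suffices to show $\wt(d)\lhd\wt(E_A)$ for $d\in T_A\setminus E_A$. We use induction on $|d|$.

Some path of $d$ contains $c+1$ disjoint occurrences of an elementary cycle $w$. Choose the last occurrence on this path, then the last occurrence which ends before that one begins, and so on. This greedy choice finds at least $c+1$ occurrences. Write $d=u[d_0]$, where $d_0$ is the subtree at the first node of the $(c+1)$st chosen occurrence. The rest of the path is $(c+1,w)$-cyclic in $d_0$.

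By \eqref{eq:closed} and distributivity, $\wt(d)\lhd\wt(D)$ for $D=\{u[d']\mid d'\in\cutout(d_0,w)\}$. The trees in $D$ are smaller than $d$. The induction hypothesis and Lemma~\ref{lem:abs}(ii) give $\wt(D)\preceq\wt(E_A)$, and the claim follows from Lemma~\ref{lem:abs}(i).

\paragraph{Proof of (ii).}
Let $\K$ be the power set of $T^{(c)}$ with union, and let
\[
  \wt(r)(X_1,\dots,X_j)=\{r(d_1,\dots,d_j)\in T^{(c)}\mid d_1\in X_1,\dots,d_j\in X_j\}.
\]
This M-monoid is finite, d-complete, and distributive. As $T^{(c)}$ is closed under taking subtrees, $\wt(d)=\{d\}$ for $d\in T^{(c)}$, and $\wt(d)=\emptyset$ otherwise. So \eqref{eq:closed} holds. The set $S_h(A)$ consists of the trees in $T_A\cap T^{(c)}$ of height at most $h$, whence $h(\G)=H_c(G)$. Each operation increases the largest height that has been produced by at most $1$.

\paragraph{Proof of (iii).}
There is a cyclic string of length $k!$ over $k$ letters in which each string of $k-1$ distinct letters starts at exactly one position. Its existence is due to Jackson, and \cite{RW10} gives a construction. Let $\rho$ consist of $c$ periods of this string. Any $k-1$ consecutive letters of $\rho$ are distinct. So an elementary cycle in $\rho$ has length at least $k$, and its first $k-1$ letters determine its position modulo $k!$. It therefore occurs at most $c$ times. Reading the letters as the unary rules and appending the nullary rule gives a tree in $T^{(c)}$ of height $c\,k!+1$. \qed

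\subsection{Pumps and configurations}\label{app:pumps}

In Appendices~\ref{app:pumps}--\ref{app:general}, $\G$ is as in Theorem~\ref{thm:stable}. We fix a nonterminal $A$ and let $S=\wt(E_A)$.

A \emph{pump} of type $B$ is a context, other than the bare hole, whose root and hole have type $B$. Its weight is the product of the weights of its nodes. Its \emph{spine} consists of the proper ancestors of the hole, and the subtrees hanging off the spine are its \emph{side trees}. We write $\spn(u)$ for the set of types on the spine of $u$. A pump is \emph{simple} if its spine nodes have pairwise distinct types and its side trees have nesting depth $1$.

Let $u$ be simple and $B\in\spn(u)$. Rotating the spine cyclically, together with the side trees, gives a simple pump $u'$ of type $B$ with the same nodes. By commutativity it has the same weight. To \emph{insert} $u$ at a node $x$ of type $B$ means to replace the subtree $d$ at $x$ by $u'[d]$. All nodes keep their identity.

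Let $y$ be a proper descendant of $x$ in a tree $m$, and let both have the same type. The nodes of the subtree at $x$ that are not in the subtree at $y$ form a pump, which we call a \emph{segment} of $m$. We \emph{cut it out} by replacing the subtree at $x$ by the subtree at $y$. Neither insertion nor cutting changes the ancestor relation between nodes that are present before and after. Every segment contains a simple segment, because a repeated type on the spine or on a path of a side tree yields a smaller segment.

A \emph{configuration} $\gamma=(m;u_1,\dots,u_k)$ consists of a \emph{base} $m\in T_A$ and a list of $k\ge0$ simple pumps, each of which has a contact. Here a \emph{contact} of $u_i$ is a node of $m$ whose type is in $\spn(u_i)$. We let $\wt(\gamma)=\wt(m)\prod_i\wt(u_i)$, and we compare configurations lexicographically by $(|m|,k)$. We identify a tree with the configuration that has this base and no pumps.

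We use two ways of passing to smaller configurations.

\emph{Pooling.} Let $k\ge p+1$ and $u=\bigoplus_i\wt(u_i)$. By \eqref{eq:stable},
\begin{equation}\label{eq:pool}
  \wt(\gamma)\preceq\wt(m)\,u^k\preceq\wt(m)\,u^{(p)}=\bigoplus_z\wt(m;z),
\end{equation}
where $z$ ranges over the lists $u_{i_1},\dots,u_{i_j}$ with $j\le p$, repetitions allowed. Each $(m;z)$ is smaller than $\gamma$.

\emph{Cutting.} A simple segment $L$ of $m$ is \emph{held} by $u_i$ if all contacts of $u_i$ lie in $L$. If no $u_i$ holds $L$, we cut $L$ out of $m$ and append it to the list. The old pumps keep a contact, and the node below $L$ is a contact of $L$. So the result $\gamma/L$ is a smaller configuration of the same weight.

\begin{lemma}\label{lem:held}
Let $y_1,\dots,y_b$, with $b\ge1$, be consecutive nodes of type $B$ on a path of $m$. For $s<b$, let $D_s$ be the segment between $y_s$ and $y_{s+1}$, and suppose that $D_s$ contains a simple segment held by $u_{i_s}$. Then:
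\begin{enumerate}
\item the indices $i_1,\dots,i_{b-1}$ are pairwise distinct;
\item $u_{i_s}$ has no contact in the subtree at $y_b$, and in particular $B\notin\spn(u_{i_s})$;
\item some type $C_s$ occurs in $D_s$ and nowhere else in $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pump $u_{i_s}$ has a contact, and all its contacts lie in $D_s$. The segments $D_s$ are disjoint from each other and from the subtree at $y_b$. For $C_s$ take the type of a contact of $u_{i_s}$.
\end{proof}

\subsection{Idempotent semirings}\label{app:idem}

Let the semiring be idempotent, so that $\nu=p+1$ and $\preceq$ coincides with $\lhd$. We show by induction that $\wt(\gamma)\lhd S$ for every configuration $\gamma=(m;u_1,\dots,u_k)$.

If $k\ge p+1$, this follows from \eqref{eq:pool} and the induction hypothesis. If some simple segment $L$ of $m$ is not held, we apply the induction hypothesis to $\gamma/L$. So assume that $k\le p$ and that every simple segment of $m$ is held.

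For each $i$, choose a contact $x_i$ of $u_i$ of least depth in $m$, and insert $u_i$ at $x_i$. The resulting tree $t$ has weight $\wt(\gamma)$. It suffices to show that its nesting depth is at most $k+1$, for then $t\in E_A$.

Fix a path of $t$ and a type $B$. The path consists of nodes of $m$, spine nodes of pumps, and possibly a final part in a side tree of a single pump $u_j$. Each spine contributes at most one node of type $B$, and so does the side tree. Let $y_1,\dots,y_b$ be the nodes of $m$ of type $B$ on the path. If $b=0$, there are at most $k+1$ nodes of type $B$.

Let $b\ge1$. Lemma~\ref{lem:held} gives $b-1$ pumps $u_{i_s}$ without $B$ on their spines. Suppose that the path ends in a side tree of $u_j$. Then $x_j$ is a proper descendant of $y_b$ in $m$. By Lemma~\ref{lem:held}(ii), $j$ is none of the $i_s$. By the choice of $x_j$, the node $y_b$ is not a contact of $u_j$, so $B\notin\spn(u_j)$.

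Thus, whether or not the path ends in a side tree, the pumps $u_{i_s}$ contribute no node of type $B$, and every other pump contributes at most one. The total is at most $b+k-(b-1)=k+1$. \qed

\subsection{Arbitrary stable commutative semirings}\label{app:general}

Now let $\nu=p+q+1$. A term may occur several times on the right-hand side of \eqref{eq:pool}, and without idempotence we have to supply enough distinct trees for it.

An \emph{assembly} of $\gamma=(m;u_1,\dots,u_k)$ is a tree obtained from $m$ by inserting all the pumps in some order, each at a node of $m$ or at a spine node of a pump inserted earlier. It lies in $T_A$ and has weight $\wt(\gamma)$.

For a type $B$, let $a_B$ be the number of indices $i$ with $B\in\spn(u_i)$. Let $b_B$ be the largest number of nodes of type $B$ on a path of $m$. We call $\gamma$ \emph{crowded} if $a_B+b_B\ge p+q+1$ for some $B$.

Nothing is inserted into side trees. So a path of an assembly has at most $b_B+a_B+1$ nodes of type $B$. Consequently, \emph{all assemblies of a configuration that is not crowded lie in $E_A$}. Every tree in $T_A\setminus E_A$ is crowded, so the next lemma completes the proof of Theorem~\ref{thm:stable}.

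\begin{lemma}
Every crowded configuration $\gamma$ satisfies $\wt(\gamma)\lhd S$.
\end{lemma}
\begin{proof}
We use induction on $\gamma=(m;u_1,\dots,u_k)$. By the induction hypothesis,
\begin{equation}\label{eq:ih}
  \text{every assembly $t$ of a smaller configuration satisfies $t\in E_A$ or $\wt(t)\lhd S$.}
\end{equation}
Fix $B$ such that $a+b\ge p+q+1$, where $a=a_B$ and $b=b_B$.

\medskip\noindent\emph{Case 1: $a\ge p+1$.}
Number the pumps so that $u_1,\dots,u_{p+1}$ have $B$ on their spines. Let $t$ be an assembly of $(m;u_{p+2},\dots,u_k)$. It has a node $x$ of type $B$ which is a node of $m$ or a spine node. This is clear if $b\ge1$, and for $b=0$ it follows from $a\ge p+2$. Let $t'$ be the subtree of $t$ at $x$.

Rotate $u_1,\dots,u_{p+1}$ to type $B$, and let $U$ contain exactly one of the rotated pumps for each weight that occurs among them. For a string $z=v_1\cdots v_j$ over $U$ with $j\le p$, let $t_z$ arise from $t$ by replacing $t'$ with $v_1[\cdots v_j[t']\cdots]$. This is an assembly of a configuration with base $m$ and fewer than $k$ pumps.

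We claim that the trees $t_z$ are pairwise distinct. Suppose that $t_z=t_{z'}$ with $z\ne z'$, and cancel the longest common prefix of $z$ and $z'$. Comparing sizes shows that neither remainder is empty. So $v[X]=v'[X']$ with distinct $v,v'\in U$, where $X$ and $X'$ consist of $t'$ below zero or more pumps from $U$.

Compare the positions of the holes of $v$ and $v'$ in this tree. They differ because $v\ne v'$. Neither lies above the other, because a simple pump has $B$ only once on its spine. Hence $X$ lies in a side tree of $v'$, and $X'$ lies in a side tree of $v$. So $X$ and $X'$ have nesting depth $1$, which forces $X=X'=t'$. But then $v$ and $v'$ contain the same multiset of rules and have the same weight, contrary to the choice of $U$. This proves the claim.

With $u=\bigoplus_{v\in U}\wt(v)$, we obtain from \eqref{eq:stable}, \eqref{eq:ih}, and Lemma~\ref{lem:abs}(ii) that
\[
  \wt(\gamma)\preceq\wt(t)\,u^{p+1}\lhd\wt(t)\,u^{(p)}=\bigoplus_z\wt(t_z)\preceq S .
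\]
Thus $\wt(\gamma)\lhd S$.

\medskip\noindent\emph{Case 2: $a\le p$, and hence $b\ge q+1$.}
Let $y_1,\dots,y_b$ be the nodes of type $B$ on a path of $m$. Let $D_1,\dots,D_{b-1}$ be the segments between them, and choose a simple segment $L_s$ in each $D_s$.

Suppose that some $L_s$ is not held. Of the nodes $y_1,\dots,y_b$, it can contain only $y_s$. If it does, then $y_s$ is its root and $B\in\spn(L_s)$. So passing to $\gamma/L_s$ does not decrease $a_B+b_B$, and the induction hypothesis applies.

Now suppose that all $L_s$ are held. By Lemma~\ref{lem:held}(i) and (ii), $k\ge a+b-1\ge p+1$. By \eqref{eq:pool} and Lemma~\ref{lem:abs}(i), it suffices to show $\wt(m;z)\lhd S$ for each list $z$ of at most $p$ of the pumps.

For a permutation $\sigma$ of $\{1,\dots,q\}$, let $m_\sigma$ arise from $m$ by stacking $D_1,\dots,D_q$ in the order $\sigma$. These $q!$ trees have the same nodes as $m$, and they are pairwise distinct. To see this, take $C_s$ from Lemma~\ref{lem:held}(iii) and consider the least number of ancestors of type $B$ that a node of type $C_s$ has in $m_\sigma$. Each segment has exactly one node of type $B$ on its spine. So this number is the number of segments stacked above $D_s$ plus a constant independent of $\sigma$. These numbers determine $\sigma$.

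Each $(m_\sigma;z)$ is smaller than $\gamma$ and has weight $\wt(m;z)$. If one of them is crowded, the induction hypothesis applies. Otherwise all their assemblies lie in $E_A$. For each pump in $z$, fix a type on its spine that occurs in $m$. Insert the pump at the first node of $m_\sigma$ in preorder which has this type, treating the pumps in the order of the list. Call the result $t_\sigma$.

Let $\sigma\ne\tau$, and consider the first position in preorder at which $m_\sigma$ and $m_\tau$ carry different rules. The nodes at this position have the same type, and all earlier nodes agree. So the same pumps are inserted at all nodes up to and including this one. The two different rules therefore end up at the same position of $t_\sigma$ and $t_\tau$, and $t_\sigma\ne t_\tau$.

Hence $E_A$ contains $q!\ge p+1$ distinct trees of weight $\wt(m;z)$. By \eqref{eq:stable}, $\wt(m;z)\lhd(p+1)\wt(m;z)\preceq S$.
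\end{proof}

\subsection{Idempotence cannot be dropped}\label{app:lower}

We prove Theorem~\ref{thm:lower}(ii). Let $p\ge4$. In the polynomial semiring $\mathbb N[x,y,z]$ put
\[
  v_1=xy^pz,\qquad v_2=xy^{p-1}z^3,\qquad w=xyz^2 .
\]
Let $\Gamma$ be the set of polynomials in which $v_1$, $v_2$, and all $x^iz^l$ with $l\ge1$ have coefficient $0$, and in which $w$ has coefficient at most $2$. We call all these monomials \emph{restricted}. Decreasing coefficients preserves membership in $\Gamma$.

\begin{lemma}\label{lem:gamma}
Let $m$ be a monomial and $u$ a polynomial with $m\,u^{(p)}\in\Gamma$. Then no restricted monomial occurs in $m\,u^{p+1}$.
\end{lemma}
\begin{proof}
Suppose that $v=m\,a_1\cdots a_{p+1}$ is restricted, where the $a_i$ are monomials occurring in $u$. We call them the \emph{factors}. Every sequence of at most $p$ factors, repetitions allowed, contributes its product with $m$ to $m\,u^{(p)}$. This has two consequences.
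\begin{itemize}
\item[(a)] If $y\nmid m$, then $z\nmid m$, and every factor divisible by $z$ is divisible by $y$. Otherwise $m$ or some $ma_i$ would be of the form $x^iz^l$ with $l\ge1$.
\item[(b)] If $m=y$, then $x$ and $z$ are not both factors. Otherwise the three orderings of $x,z,z$ would give $w$ a coefficient of at least $3$.
\end{itemize}
By (a), $v$ is not of the form $x^iz^l$.

Let $v=w$. Since $w$ has degree $4<p+1$, the monomial $1$ is a factor. If four of the $a_i$ differ from $1$, then $m=1$ and $z$ is a factor, contradicting (a). Otherwise the sequence of the $a_i\ne1$ can be padded with zero or more $1$s in at least three ways to a sequence of length at most $4\le p$. So $w$ has coefficient at least $3$ in $m\,u^{(p)}$, a contradiction.

Let $v\in\{v_1,v_2\}$. No factor is $1$, since otherwise $v$ would occur in $m\,u^p$. Note that $v_1$ has degree $p+2$ and $v_2$ has degree $p+3$. There are four cases.
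\begin{enumerate}
\item $y\nmid m$. By (a), each of the $p+1$ factors is divisible by $x$ or $y$. This is impossible for $v_2$, which has only $p$ such letters. For $v_1$ it forces $m=1$, and the factors are $x$, $yz$, and $p-1$ copies of $y$. Then $v_2=x\,(yz)^3\,y^{p-4}$ occurs in $m\,u^p$.
\item $y\mid m$ and $v=v_1$. Then $m=y$ and all factors are single letters. This contradicts (b).
\item $m=y$ and $v=v_2$. One factor has degree $2$ and the others are single letters. So $z$ is a factor, and by (b) $x$ is not. Hence the factor of degree $2$ is $xy$ or $xz$, and $y$ is a factor because $p\ge4$. Then $v_1$, which equals both $m\,(xy)\,y^{p-2}z$ and $m\,(xz)\,y^{p-1}$, occurs in $m\,u^p$.
\item $m\in\{xy,y^2,yz\}$ and $v=v_2$. All factors are single letters. They include $y$ and $z$, and they include $x$ unless $x\mid m$. So $v_1/m$, which has degree $p$, is a product of $p$ factors, and $v_1$ occurs in $m\,u^p$.
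\end{enumerate}
Each case contradicts $m\,u^{(p)}\in\Gamma$.
\end{proof}

\paragraph{The semiring.}
Define $f\equiv f'$ if, for all polynomials $g$ and $g'$, we have $gf+g'\in\Gamma$ exactly when $gf'+g'\in\Gamma$. This is a semiring congruence, and $\Gamma$ is a union of its classes. Let $\K$ be the quotient.

If $g\,u^{(p)}+g'\in\Gamma$, then Lemma~\ref{lem:gamma} applies to each monomial of $g$, and so $g\,u^{(p+1)}+g'\in\Gamma$. The converse is clear. Thus $\K$ is $p$-stable.

Membership in $\Gamma$ depends only on the image of a polynomial in the finite semiring obtained by capping exponents at $p+1$ and coefficients at $3$. So $\K$ is a quotient of that semiring. It is therefore finite and, being naturally ordered, d-complete.

\paragraph{The grammar.}
Let $n=2s$, and take the nonterminals $A_1,\dots,A_s,B_1,\dots,B_s$. The unary rules $A_i\to A_{i+1}$ and $B_i\to B_{i+1}$ for $i<s$, the unary rule $B_s\to A_1$, and one nullary rule for $A_s$ have weight $1$. The unary rules
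\[
  A_s\to A_1,\qquad A_s\to B_1,\qquad B_s\to B_1
\]
have the weights $x$, $y$, and $z$, respectively.

We first compute in $\mathbb N[x,y,z]$. A tree of $A_1$ with weight $x^iy^jz^l$ traverses the $A$-chain $i+j+1$ times and the $B$-chain $j+l$ times. Its height is therefore $s(i+2j+l+1)$. No such tree has $j=0$ and $l\ge1$, and exactly two have weight $w$. Trees of weights $v_1$ and $v_2$ exist, and all of them have height $s(2p+3)$.

By Lemma~\ref{lem:height}(i), $S_h(A_1)\in\Gamma$ exactly when $h<s(2p+3)$. So the image of $S_h(A_1)$ in $\K$ changes at $h=s(2p+3)$, and $h(\G)\ge s(2p+3)=(p+\frac32)n$. \qed

\end{document}
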